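\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\DeclareMathOperator{\area}{area}

\begin{document}

\title{On the number of regular tetrahedra sharing a vertex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Twenty nonoverlapping regular tetrahedra can share a vertex, and a comparison of solid angles shows that twenty-three cannot. We prove that twenty-two cannot. Equivalently, at most twenty-one regular triangles of side $\pi/3$ can be packed on the unit sphere. The proof decomposes the uncovered part of the sphere along its medial axis and sums a local area inequality by Euler's formula. It uses no computer search. Whether twenty-one tetrahedra can share a vertex remains open.
\end{abstract}

\maketitle

\section{Introduction and main results}

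Let $N$ denote the largest number of regular tetrahedra in $\mathbb R^3$ that have a common vertex and pairwise disjoint interiors. Equivalently, $N$ is the largest number of regular spherical triangles of side $60^\circ$ that can be packed on the sphere $\mathbb S^2$. The problem of finding $N$ descends from Aristotle's mistaken assertion that regular tetrahedra fill space. Its history is told by Lagarias and Zong \cite{LZ}.

The faces of the regular icosahedron give $N\geq20$, and comparing areas gives $N\leq22.79\ldots$. Recently, de Oliveira Filho, Spomer and Vallentin \cite{OSV} developed semidefinite programming bounds for packings of spherical polygons. They call $N$ the kissing number of the tetrahedron and record $20$, $21$ and $22$ as its possible values.

The basic obstruction is that five triangles around a point leave a gap of about $7.356^\circ$. Gravel, Elser and Kallus \cite{GEK} used this gap to bound the packing density of regular tetrahedra. Bezdek and Reid \cite{BR} used it for regular triangles spanned by a spherical code, where neighbors meet side to side. In a general packing, however, the triangles can slide along one another, and a corner of one can enter the gap between two others.

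In this paper, we treat arbitrary packings and obtain what is, to our knowledge, the first improvement of the area bound.

\begin{theorem}\label{main}
At most twenty-one regular tetrahedra with pairwise disjoint interiors can share a vertex. Thus $N\in\{20,21\}$.
\end{theorem}

We do not decide between the two remaining values.

\subsection{Overview of the methods}

We split the uncovered region into thin \emph{channels} between nearly parallel sides and the \emph{junctions} at which they meet. Each junction has an integer index, and the indices sum to $12$. The Gauss--Bonnet formula shows that a junction of positive index either has large area or has channels that open away from it. A long opening channel has large area. A short one forces its two sides to be offset, and this creates area inside the junction. Altogether, each unit of index accounts for more than one twelfth of the area that twenty-two triangles would leave uncovered.

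Summing local estimates by Euler's formula goes back to L.~Fejes T\'oth \cite{FTK}; see also Hales \cite{Hales}. To make our estimates additive we replace them by supporting lines, as Hoehner \cite{Hoehner} does with supporting planes for facial cone volumes.

Section \ref{sec:background} describes the decomposition, and Section \ref{sec:lemmas} contains the common estimates. The local inequality is proved in Section \ref{sec:proof}. One geometric lemma is proved in the appendix.

\section{Background and notation}\label{sec:background}

Lengths, angles and areas are measured in degrees, so that $\mathbb S^2$ has area $720$. We write $x^+=\max\{x,0\}$, $x^-=(-x)^+$, and
\[
\begin{gathered}
K=180/\pi,\qquad \alpha=\arccos\tfrac13=70.5287\ldots,\qquad \tau=180-\alpha,\\
\Delta=3\alpha-180=31.5863\ldots,\qquad \omega=2.092,\qquad K\omega<119.87.
\end{gathered}
\]
Each triangle has angles $\alpha$ and area $\Delta$.

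Suppose throughout that twenty-two triangles are packed on $\mathbb S^2$. Shrink them slightly about their centers, so that they become disjoint. The side length and the angle enter the proof through finitely many strict numerical inequalities. We take the shrinking small enough to preserve these, and continue to write $60$ and $\alpha$. The uncovered region $\Omega$ satisfies
\begin{equation}\label{budget}
\area(\Omega)=720-22\Delta=25.1005\ldots<12\omega.
\end{equation}
In particular, every cap in $\Omega$ has radius less than $22$.

\subsection{The medial axis}

The \emph{medial axis} $M$ consists of the centers of the caps in $\overline\Omega$ that touch at least two triangles; see \cite{CCM} for the planar theory. It is the Voronoi diagram of the triangles, and is a finite graph made of arcs of bisectors of sides and corners. A \emph{spoke} is a radius of such a cap to a contact point. Since the triangles are convex, each outer normal starts exactly one spoke. The normals at a corner form a fan of angle $\tau$. The spokes sweep out $\Omega$ without overlap, so $\Omega$ is a ribbon around $M$.

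The two spokes at a point of an arc of $M$ form a \emph{cut}. Given a direction along the arc, let $180+\theta$ be the angle between the spokes on the forward side. We call $\theta$ the \emph{opening angle}; it changes sign when the direction is reversed. Let $X$ be a region bounded by cuts and by parts of the triangles. If its cuts have outward opening angles $\theta_i$ and the fans in $X$ have total angle $\psi$, then the Gauss--Bonnet formula reads
\begin{equation}\label{GB}
\area(X)=360\chi(X)+\psi-\sum_i(180+\theta_i).
\end{equation}

Move a contact point along a side, with arc length $x$. Let $\rho$ be the radius of the cap and put $z=K\tan\rho$. Since $M$ bisects the angle between the spokes,
\begin{equation}\label{slope}
z'=\tan(\theta/2)/\cos\rho.
\end{equation}
On a \emph{side arc}, the opposite contact point also lies on a side. The caps are inscribed in a lune of some angle $\beta$ with vertex $x_0$, and both contact points move at the same speed. We have
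\begin{equation}\label{side}
z=K\tan\tfrac\beta2\,\sin(x-x_0),\qquad \sin\tfrac\theta2=\sin\tfrac\beta2\,\cos(x-x_0).
\end{equation}
On a \emph{corner arc}, the opposite contact point is a corner, at distance $h$ from the great circle of the side and with foot $x_0$. Then
\begin{equation}\label{corner}
\begin{gathered}
z=K\,\frac{1-\cos h\cos(x-x_0)}{\sin h}\geq K|\sin(x-x_0)|,\\
\sin2\rho\,\cos^2\tfrac\theta2=\sin h,\qquad \sin(x-x_0)=\frac{\sin\rho\,\sin\theta}{\cos h}.
\end{gathered}
\end{equation}
The two spokes sweep area $2\sin\rho\,dx$ on a side arc. On a corner arc the fan angle satisfies $\sin\rho\,d\psi=\cos\rho\,dx$, so they sweep area $(\sin\rho+\cos\rho\tan\frac\rho2)\,dx$.

\subsection{Channels and junctions}

A \emph{channel} is the strip swept out by a maximal side arc with $\beta\leq23$ and $\min z\leq3$. Let $L$ be its length along either side. Let $z_0\leq z_1$ be the values of $z$ at its \emph{narrow} and \emph{wide} ends, with ties broken arbitrarily. At either end, $\gamma$ denotes the opening angle looking into the channel. By \eqref{side}, $z$ is concave, $z_0\leq3$, $|\gamma|\leq23$, and $\gamma>0$ at the narrow end. The two sides continue beyond the narrow end as far as their corners. The longer of these two continuations has length $s$, called the \emph{offset}.

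The components left after removing the channels are the \emph{junctions}. For topological purposes, we regard each channel as shortened by an arbitrarily small amount at both ends. The boundary of a junction $J$ consists of cuts, corners and \emph{portions} of sides, possibly of length zero. A portion is \emph{whole}, \emph{half} or \emph{inner} according as two, one or none of its endpoints are corners. Let $J$ have area $A$, Euler characteristic $\chi\leq1$, $c$ cuts, $u$ whole portions and $t$ inner portions. Its \emph{index} is
\[
\kappa=6\chi+2u-2t-c.
\]

We divide the area of each channel between its narrow and wide ends in the ratio $(2z_1+z_0):z_0$, and denote the share of an end by $\sigma$. The \emph{mass} $\mu(J)$ is $A$ plus the shares of the ends at $J$. Thus $\sum_J\mu(J)=\area(\Omega)$.

\section{Lemmas}\label{sec:lemmas}

\subsection{The index}

\begin{lemma}\label{index}
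The indices of the junctions sum to $12$. For each junction,
\begin{equation}\label{gap}
A+\sum\gamma=\alpha\kappa-\Delta(2\chi+u-t),
\end{equation}
where the sum is over the channel ends at the junction.
\end{lemma}

\begin{proof}
There are $2c-2t$ half portions, so the junction has $k=c+u-t$ corners. Now \eqref{gap} is \eqref{GB} with $\psi=k\tau$. Also $\kappa=6\chi+2k-3c$. If there are $n$ channels, then $\sum\chi=n-20$, $\sum k=66$ and $\sum c=2n$. Hence $\sum\kappa=12$.
\end{proof}

\subsection{The shares of a channel}

Set $\eta(L)=0.993(1-\cos L)$. Let $g$ be the slope $z'$ at the narrow end, so that $\tan(\gamma/2)\leq g\leq\tan11.5$ and $z_1=z_0\cos L+Kg\sin L$.

\begin{lemma}\label{shares}
At a wide end, $\sigma\geq0.97z_0\tan\frac L2$ and $\gamma\leq2z_0\tan\frac L2$; in particular $\sigma\geq0.485\gamma$. If a narrow end has $\sigma<\omega$, then $z\leq6.7$ on the channel, and
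\begin{equation}\label{share}
\sigma\geq0.993(2z_1+z_0)\tan\tfrac L2=\eta(L)\Big(2Kg+\frac{2\cos L+1}{\sin L}z_0\Big)\geq\eta(L)\gamma.
\end{equation}
\end{lemma}

\begin{proof}
The channel has area $\frac2K\int z\cos\rho\,dx$, and $\frac1K\int z\,dx=(z_0+z_1)\tan\frac L2$. Since $\rho\leq11.5$, we have $\cos\rho>0.979$. At the wide end, \eqref{slope} gives
\begin{equation}\label{wide}
K\tan\tfrac\gamma2=\cos\rho\,\frac{z_0-z_1\cos L}{\sin L}\leq z_0\tan\tfrac L2.
\end{equation}
This proves the first assertion. If $\sigma<\omega$ at the narrow end, then
\[
z_1\leq\min\{3\cos L+11.66\sin L,\ 1.08\cot\tfrac L2\}<6.7,
\]
as one sees by separating $L\leq19$ and $L\geq19$. An interior maximum of $z$ is at most $z_0/\cos60\leq6$. Thus $\cos\rho>0.993$, and \eqref{share} follows.
\end{proof}

\subsection{The length of a channel}

A channel ends when it reaches a corner or when a third triangle enters it. The next lemma limits the depth of such an entry. Its proof is in Appendix \ref{appendix}. Put $C(\delta)=\cot(30-\delta/2)$, so that $C(\delta)<2.99$ for $\delta\leq23$.

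\begin{lemma}\label{entry}
Suppose that $z\leq6.7$ at an end of a channel. Let $\theta$ be the opening angle looking out of the channel, and let the sides continue beyond this end for lengths $r\leq r'$.
\begin{itemize}
\item[(i)] If $\theta\leq0$, then $r\leq2.5z$.
\item[(ii)] If $\theta^+\leq\delta\leq23$ and $K\tan r'\geq6z$, then $r\leq C(\delta)z$.
\end{itemize}
\end{lemma}

\begin{lemma}\label{length}
If a narrow end has $\sigma<\omega$, $L\leq44.5$ and $\gamma\leq\delta\leq23$, then
\[
60-s\leq L+C(\delta)z_1.
\]
\end{lemma}

\begin{proof}
At the wide end, $\theta\leq\gamma$ and $r=60-s-L$. Lemma \ref{entry}(i), applied at the narrow end, gives $r'\geq60-L-2.5z_0$. If $L\leq17$, then $K\tan r'\geq K\tan35.5>6z_1$. If $17\leq L\leq44.5$, then \eqref{share} gives
\[
6z_1+2.5z_0<6.321\cot\tfrac L2<60-L,
\]
where the last inequality holds at both endpoints and hence, by convexity, between them. So $r'\geq6z_1$. In both cases Lemma \ref{entry}(ii) applies.
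\end{proof}

\subsection{Supporting lines for a narrow end}

Define
\[
q(\delta)=\frac{(1+C(\delta)\tan\frac\delta2)^2}{\tan\frac\delta2}=\frac1{\sin\delta\,(1-\cos(60-\delta))}.
\]
The last denominator is log-concave, so $q$ is convex. It decreases on $(0,16]$, and $q(23)<q(16)$. We use the following upper bounds.
\[
\begin{array}{c|cccccccc}
\delta&6.08&6.4&7.4&9.9&12&15&16&23\\ \hline
q&22.97&22.07&19.78&16.23&14.54&13.20&12.928&12.72
\end{array}
\]
Put $D(\delta)=4.27q(\delta)$ for $\delta\leq15$ and $D(\delta)=4.13q(\min\{\delta,16\})$ for $\delta>15$. This function is nonincreasing. Also put
\[
\varphi(\gamma)=\min\{0.14\gamma,\ 0.76+0.015\gamma\}.
\]

\begin{lemma}\label{support}
Let a narrow end have $\sigma<\omega$ and $L\leq44.5$.
\begin{itemize}
\item[(i)] If $0<\delta\leq\max\{\gamma,15\}$, then
\[
K\big(\sigma+\eta(L)(\delta-\gamma)^+\big)\geq4(60-s+0.4z_0)-D(\delta).
\]
\item[(ii)] If $L\leq31$, then $K\sigma+2.4925(s-25)\geq K\varphi(\gamma)$.
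\end{itemize}
\end{lemma}

\begin{proof}
Let $\hat g=\max\{g,\tan\frac\delta2\}$ in (i), and $\hat g=g$ in (ii). Put $\hat\gamma=2\arctan\hat g$, $C=C(\hat\gamma)$ and $y=z_0\cos L\in[0,3]$. By Lemma \ref{length},
\[
60-s\leq(1+C\hat g)L+Cy.
\]
By \eqref{share}, the left side of (i), respectively $K\sigma$ in (ii), is at least
\[
b\hat gL^2+1.489yL,\qquad b=0.938.
\]
Here we used $2K^2(1-\cos L)\geq0.9507L^2$, and $\delta\geq0.994\cdot2K\tan\frac\delta2$ for $\delta\leq15$. If $\hat g=g$ and $L\leq31$, we may take $b=0.969$. This is the case when $\hat\gamma>15$, since $\sigma<\omega$. Both estimates are linear in $y$, so it suffices to consider $y=0$ and $y=3$.

For (i), note that $1.6z_0\leq2.25y$. We must show that
\[
b\hat gL^2-4(1+C\hat g)L+(1.489L-4C-2.25)y\geq-D(\delta).
\]
For $y=0$, the minimum over $L$ is $-4q(\hat\gamma)/b\geq-D(\delta)$. For $y=3$, the left side is at least $-4C^2\hat g/b-12C-6.75>-51$.

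For (ii) and $y=3$, the left side is at least $87.23-7.48C>64>K\varphi(23)$. For $y=0$, it is at least
\[
87.23+b\hat gL^2-2.4925(1+C\hat g)L\geq87.23-1.603q(\hat\gamma).
\]
The right side exceeds $K\varphi(\hat\gamma)$ at $\hat\gamma=6.08$ and at $\hat\gamma=23$, and hence between them. For $\hat\gamma<6.08$, replace $C$ by $C(6.08)$. The left side is then linear in $\hat g$. It exceeds $0.28K^2\hat g$ at $\hat g=0$ and at $\hat g=\tan3.04$, and $0.28K^2\hat g\geq K\varphi(\gamma)$.
\end{proof}

\subsection{The area along a portion}

On a portion, set $F=2z$ along side arcs and $F=1.5z$ along corner arcs. A point is \emph{low} if $F<6$. A set $X$ has \emph{reach at most $W$} if
\[
\int_X(\lambda-F)^+dx\leq W\lambda^2/2\qquad(0\leq\lambda\leq6).
\]
Reaches add. If $F\geq m|x-x_0|$ at the low points of a set lying on one side of $x_0$, then its reach is at most $1/m$.

By the formulas for the swept area, $K$ times its density is at least $0.997\min\{F,6\}$. So if a portion of $J$ contains a set of length at least $\ell$ and reach at most $W$, then
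\begin{equation}\label{area}
KA\geq0.997(\lambda\ell-W\lambda^2/2)\qquad(0\leq\lambda\leq6).
\end{equation}
Taking $\lambda=4/(0.997\xi)$, we obtain in particular
\begin{equation}\label{area4}
\xi KA\geq4\ell-\frac{8W}{0.997\xi}\qquad(0.9\leq\xi\leq1).
\end{equation}

A side arc of a junction that has a low point is not a channel, so $\beta>23$. By \eqref{side}, its low points lie within $15$ of a vertex of the lune, and $|\theta|>22.2$ there. At low points of a corner arc, $z\geq0.999|x-x_0|$.

\begin{lemma}\label{run}
Let $0.19\leq m\leq0.5$, and let $z$ increase on an interval starting at $0$, with $z'\geq m$ wherever $z\leq4$. Suppose that the interval begins with a piece on which $F\geq2mx$ at low points. Suppose that this piece is followed by at most a corner arc and then a side arc with $z'\geq1$ at low points. Then the reach is at most $1/(2m)+0.19$.
\end{lemma}

\begin{proof}
We may assume that the corner arc starts at a low point $x_c$, with value $z_c\geq mx_c$. By \eqref{corner} and $h\leq2\rho$, we have $z''\geq0.496/z_c$ at its low points. With $y=x-x_c$, this gives
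\[
F\geq1.5(z_c+my+0.248y^2/z_c)\geq1.4mx_c+1.5(m+0.25)y.
\]
The last bound persists at the low points of the side arc. Put $w=(\lambda/2-mx_c)^+$. By the Cauchy--Schwarz inequality,
\[
\int(\lambda-F)^+dx\leq\frac{\lambda^2}{4m}-\frac{w^2}m+\frac{(0.3\lambda+1.4w)^2}{3m+0.75}\leq\frac{\lambda^2}{4m}+\frac{0.09\lambda^2}{1.04m+0.75}.\qedhere
\]
\end{proof}

An \emph{element} of a junction is either an inner portion, or a corner together with its adjacent half portions. An interval of contact with one element consists of at most three arcs: one with its \emph{first side}, one with its corner, and one with its \emph{second side}. We call one of these sides \emph{shallow} if its arc has a low point and $\beta<75$.

\begin{lemma}\label{reach}
An interval of contact with one element has reach at most $3.17$. The reach is at most $1.34$ if neither side is shallow. If $\theta>0$ at a low point of the first side, or $\theta<0$ at a low point of the second, then the reach is at most $2.83$, and at most $1.34$ if $|\theta|\geq49$ at that point.
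\end{lemma}

\begin{proof}
Suppose that $\theta>0$ at a low point of the first side. Then $z$ is increasing. By \eqref{side}, $z'\geq0.19$ wherever $z\leq4$, and $z'\geq0.45$ if $\theta\geq49$. A complete corner arc with $z\leq4$ sweeps area less than $1$, so by \eqref{GB} it increases $\theta$ by more than $108$. Hence Lemma \ref{run} applies and gives the last assertion. The case of the second side is symmetric. If the side is not shallow, we may again take $m=0.45$.

Put $R(\beta)=\max\{0.67,\,0.507\cot\frac\beta2\}$. A single side arc has reach at most $R(\beta)<2.5$. In the remaining case there is a corner arc, with foot $x_0$, and each side arc with a low point rises away from $x_0$. Suppose that such an arc starts at $x_1\geq x_0$. At its low points, \eqref{side} gives
\[
z\geq0.988\big(z(x_1)+\tan\tfrac\beta2\,(x-x_1)\big)\geq0.987\min\{1,\tan\tfrac\beta2\}(x-x_0).
\]
So the part of the interval on either side of $x_0$ has reach at most $R(\beta)$, and at most $0.67$ if it has no shallow side. If both sides have low points, their angles $\beta$ exceed $23$ and have sum greater than $108$. By convexity, the total reach is at most $R(23)+R(85)<3.17$.
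\end{proof}

\begin{lemma}\label{first}
Let $\mu(J)<\omega$, and let a portion start at a cut, at $x=0$. Suppose that the element across the cut has a corner. Then $F\geq1.498(x-x_1)$ at the low points of the initial interval of contact with this element. Here $0\leq x_1\leq0.4z_0$ at a narrow end, and $0\leq x_1\leq0.5$ at a wide end.
\end{lemma}

\begin{proof}
The contact, if there is any, starts on the corner with $\theta=-\gamma$. Let $x_1$ be the foot of the corner if $\gamma>0$, and let $x_1=0$ otherwise. On the second side $\theta\geq\tau-23-\omega>84$, so $z'>0.9$. This gives the inequality. The bounds on $x_1$ follow from the last formula in \eqref{corner}. For a wide end with $\gamma>0$, we use $z_1\leq6$, which follows from \eqref{wide}, and $\gamma<\omega/0.485$.
\end{proof}

\subsection{Summing over several portions}

\begin{lemma}\label{sum}
Select all $u$ whole portions of a junction, together with $v$ half portions of lengths $s_1,\ldots,s_v$. Suppose that $n=u+v\geq1$ and $2n\geq3\chi$. Then, for $0\leq\lambda\leq3.5$,
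\[
KA\geq0.997\Big(\lambda\big(60u+\textstyle\sum s_i\big)-W\lambda^2/2\Big),
\]
where $W=26.34u+20v-6.34t-3.17\kappa-10.98\chi$.
\end{lemma}

\begin{proof}
Remove the selected portions from the elements. The boundary of $J$ then consists of $P=n+c+u$ pieces, each a selected portion or an element. Divide $M\cap J$ into maximal arcs on which the two pieces in contact do not change. If there are $E$ such arcs, then there are $E+\chi$ vertices.

The $c$ vertices at cuts have degree one. Every other vertex has degree at least three, or has degree two and lies at one of the $P-c$ remaining changes of piece. Hence $2E+P\geq3(E+\chi)-c$, that is, $E-c\leq P-3\chi$. Of the $c$ arcs ending at cuts, at most $v$ involve a selected portion. So at most $P-3\chi+v$ arcs do.

Suppose that $p$ arcs lie between two selected portions. We claim that $p\leq2n-3\chi$. We may assume that $p>0$. Make one cut across each of these arcs; at least $p+\chi$ of the resulting regions are discs. The boundary of such a disc passes from one selected portion to the next along a new cut, or along one of the $n$ stretches of $\partial J$ between selected portions. There are at least two such passages. There are at least three if no stretch occurs, since the arcs are maximal. Thus $2p+n\geq3(p+\chi)-n$, as claimed.

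On these $p$ arcs we count only the area swept by the spoke of each portion, so we replace $F$ by $z$. Then $\int(\lambda-z)^+dx\leq5\lambda^2/2$ for each of the two portions. Indeed, if $\beta>23$, then $z$ is at least one fifth of the distance to the vertex of the lune wherever $z\leq3.5$. If $\beta\leq23$, then $z>3$, and the integral is at most $60(\lambda-3)^+$.

Lemma \ref{reach} applies to the other arcs, and no area is counted twice. So we may take
\[
W=3.17(P-3\chi+v)+6.83(2n-3\chi).
\]
Substituting $c=6\chi+2u-2t-\kappa$ gives the stated value.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

We prove the following local inequality.

\begin{theorem}\label{local}
Every junction satisfies $\mu(J)\geq\omega\kappa$.
\end{theorem}

Summing it and using Lemma \ref{index} gives $\area(\Omega)\geq12\omega$. This contradicts \eqref{budget} and proves Theorem \ref{main}.

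For the rest of this section, suppose that $\mu(J)<\omega\kappa$. Then $\kappa\geq1$.

\subsection{Reduction to three types}

Since $\gamma\leq23$ at each cut, \eqref{gap} gives
\begin{equation}\label{kappa}
\kappa<2.21\chi^++0.85(u-t).
\end{equation}
Call an end \emph{free} if its cut does not meet an inner portion. At most $2t$ ends are not free. By \eqref{gap}, the sum of $\gamma^+$ over the free ends is at least
\[
Q=(\alpha-\omega)\kappa-\Delta(2\chi+u)-(46-\Delta)t.
\]
For each free narrow end with $\sigma<\omega$ and $L\leq31$, select the half portion whose length is its offset. By Lemma \ref{shares}, every other free end satisfies both $\sigma\geq\varphi(\gamma^+)$ and $\sigma\geq0.09\gamma^+$.

Define $\Phi(23j+x)=j\varphi(23)+\varphi(x)$ for integers $j\geq0$ and $0\leq x\leq23$, and let $\Phi$ vanish on negative numbers. Since $\varphi$ is concave and increasing, the sum of $\varphi(\gamma^+)$ over the free ends is at least $\Phi(Q)$. Lemma \ref{sum} with $\lambda=2.5$, together with Lemma \ref{support}(ii), gives
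\begin{equation}\label{general}
\mu(J)\geq c_0\chi+1.177u+0.344t+0.172\kappa+\Phi(Q),\qquad c_0=0.5970\ldots,
\end{equation}
unless $\chi=1$ and at most one portion is selected.

Using $\Phi(Q)\geq0.0281Q$, we deduce that
\[
\mu(J)-\omega\kappa\geq0.289u-0.062t-1.179\chi^+.
\]
If $\chi\leq0$, then $t<u$, and the right side is positive. It is also positive if $\chi=1$ and $u\geq5$, because $t\leq(c-1)^+$ implies $3t\leq2u+4$. So $J$ is a disc and $u\leq4$.

If $u\geq2$, we may instead select only the whole portions and take $\lambda=3.5$. This gives
\[
A\geq1.170+0.846u+0.675t+0.337\kappa.
\]
This excludes $\kappa=1$ for $u\geq2$, and $\kappa=2$ for $u\geq2$ unless $(u,t)=(2,0)$. It also excludes $\kappa=3$ for $u=4$, $t\geq2$.

By \eqref{kappa}, every remaining case with $\kappa\geq2$ appears in Table \ref{tab:cases}, or arises from one of its rows by increasing $\kappa$. In each row, \eqref{general} gives $\mu(J)\geq\omega\kappa$. Increasing $\kappa$ by one raises the required value by $1.92$, and raises $\Phi(Q)$ by at least $2\varphi(23)=2.21$.

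\begin{table}[ht]
\centering
\begin{tabular}{c|c|c|c}
$(u,t,\kappa)$&$Q\geq$&$\Phi(Q)\geq$&Required value of $\Phi(Q)$\\ \hline
$(0,0,2)$&73.69&3.97&3.243\\
$(1,0,2)$&42.11&2.15&2.066\\
$(1,1,2)$&27.69&1.76&1.722\\
$(2,0,2)$&10.52&0.91&0.889\\
$(2,1,3)$&64.54&3.24&2.465\\
$(3,0,3)$&47.37&2.40&1.632\\
$(3,1,3)$&32.95&2.01&1.288\\
$(3,2,3)$&18.54&1.03&0.944\\
$(4,0,3)$&15.78&0.99&0.455\\
$(4,1,3)$&1.37&0.19&0.111
\end{tabular}
\caption{The remaining junctions of index at least two.}
\label{tab:cases}
\end{table}

Suppose finally that $\kappa\geq2$ and at most one portion was selected. If $u=0$, then $\mu(J)\geq0.09(Q-23)>2\omega$. If $u=1$, we use the fact that in a disc a portion has at most one interval of contact with each element, and none with its own triangle. The whole portion therefore has reach at most $3.17(c-1)\leq15.85$. By \eqref{area} with $\lambda=3.8$, we get $\mu(J)\geq1.97+0.09Q>\omega\kappa$.

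We are left with discs of index one, of three types: $u=1$; $(u,t)=(0,1)$; and $(u,t)=(0,0)$. From now on $\mu(J)<\omega$, so every share is less than $\omega$.

\subsection{A junction with one whole portion}

Here $c=7-2t$. If $t\geq1$, the whole portion has reach at most $4\cdot3.17$.

If $t=0$, it faces at most six elements. At a point of contact, let $\psi\in[0,\tau]$ be the part of the fan of the element that has already been passed, and put $\Theta=\theta+\tau-\psi$. By \eqref{GB}, $\Theta$ drops by at least $\alpha-23>47.5$ from any contact with one element to any contact with a later one.

By Lemma \ref{reach}, an element of reach greater than $1.34$ has a contact at which $\Theta$ lies in one of the intervals
\[
[-49,-22.2],\qquad[22.2,87.3],\qquad[131.6,158.5].
\]
In the first and third cases its reach is at most $2.83$. These intervals accommodate at most one, two and one elements, respectively. So the total reach is at most $2(3.17+2.83+1.34)=14.68$.

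In both cases, \eqref{area} with $\lambda=4$ gives $A>2.13$, a contradiction.

\subsection{A junction with two corners}

Let $(u,t)=(0,1)$, so that $c=3$. Let ends $1$ and $2$ meet the inner portion, which has length $\ell$. By \eqref{gap},
\begin{equation}\label{two}
A+\gamma_1+\gamma_2+\gamma_3=38.942\ldots.
\end{equation}
A cut across a side arc of $J$ splits off a region with one channel end and at least one corner. By \eqref{GB}, $|\theta|\geq\tau-23-\omega>84$ at this cut. So no side is shallow, and every half portion has reach at most $2.68$. By \eqref{area} with $\lambda=6$, its length is less than $28.1$.

An end with $\gamma\geq6.4$ is narrow, by Lemma \ref{shares}. If it also has $L\leq44.5$, then its offset cannot be the length of a half portion. Otherwise Lemma \ref{support}(i) and \eqref{area4} would give
\[
K\mu(J)\geq240-D(6.4)-21.6>124.
\]

It follows that either $\gamma_3<6.4$, or end $3$ is narrow with $L>44.5$. In the latter case $A+0.284\gamma_3<\omega$. In both cases $A+\gamma_3<8.5$. We also have $K\sigma_3\geq3.7\gamma_3^+$. This is clear at a wide end. At a narrow end it follows from $L>23$, which for $L\leq44.5$ is a consequence of Lemma \ref{length} with $s<28.1$ and $\delta=6.4$.

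By \eqref{two}, $\gamma_1,\gamma_2>7.4$. So ends $1$ and $2$ are narrow, and they have $L\leq44.5$ by \eqref{share}. Their offsets $s_1,s_2$ are therefore measured along the side containing the inner portion. Hence
\[
(60-s_1)+(60-s_2)=60-\ell.
\]
Convexity of $q$ gives $D(\gamma)\leq53.4+3.7(16-\gamma)^+$ for $\gamma\geq7.4$. By \eqref{two},
\[
(16-\gamma_1)^++(16-\gamma_2)^+\leq0.06+A+\gamma_3^+.
\]
Let $\ell'$ be $\ell$ minus $0.4$ times the sum of the two values of $z_0$. Adding Lemma \ref{support}(i) for the two ends, we obtain
\[
K\mu(J)\geq240-4\ell'-107.1+(K-3.7)A.
\]
By Lemma \ref{first}, applied from both cuts, the inner portion contains a set of length at least $\ell'$ and reach at most $1.34$. Thus \eqref{area4} gives $(K-3.7)A\geq4\ell'-11.5$. Therefore $K\mu(J)>121$, a contradiction.

\subsection{A junction with five corners}

Let $u=t=0$, so that $c=5$ and $A+\sum\gamma_j=7.356\ldots$. We divide the argument into steps.

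\subsubsection{Step 0: Set up}

Some narrow end has $L\leq44.5$. Otherwise Lemma \ref{shares} gives $\mu(J)\geq A+0.2847(7.356-A)>\omega$. Let end $1$ be a narrow end whose channel is shortest. The symbols $L,s,z_0,z_1$ refer to this channel, and $\eta=\eta(L)$. Then $\sigma_j\geq\eta\gamma_j^+$ for every $j$. Put
\[
Y=A+\sum\gamma_j^+,\qquad e_1=\frac{\sigma_1}\eta-\gamma_1,\qquad e=e_1+\sum\gamma_j^-=e_1+Y-7.356.
\]
By \eqref{share}, $e_1\geq z_0(2\cos L+1)/\sin L\geq3.46z_0$.

Let $I=[0,s]$ be the half portion at end $1$ that realizes the offset, with $x=0$ at the cut. Starting from $I$ across this cut, we meet on $\partial J$ the elements $E_2,\ldots,E_5$, where $E_j$ lies between ends $j-1$ and $j$. With this numbering,
\begin{equation}\label{mass}
\mu(J)\geq(1-\eta)A+7.356\eta+\eta e+(\sigma_2-\eta\gamma_2^+).
\end{equation}
The contacts along $I$ occur in the same order, although some may be absent. Suppose that the contact is with $E_j$, that a part $\psi$ of its fan has been passed, and that the region behind the cut has area $B$. Then \eqref{GB} gives
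\begin{equation}\label{angles}
\theta=\psi-(j-2)\alpha-\Gamma_j,\qquad \Gamma_j=B+\sum_{i<j}\gamma_i=7.356-(A-B)-\sum_{i\geq j}\gamma_i.
\end{equation}

\subsubsection{Step 1: The case $Y\geq12$}

By \eqref{angles} and $\gamma_i\leq23$, we have $\theta<-84$ on $E_5$. On the first side of $E_4$ we have $\theta<-100$, and on its second side $\theta<10$.

If that second side has no low point, then $E_4$ and $E_5$ have total reach at most $2.68$. Otherwise $z$ decreases on both. Reading $I$ backward from $s$, we have $F\geq1.35(s-x)$ on $E_5$, and Lemma \ref{run} with $m=0.19$ bounds their total reach by $2.83$. By Lemmas \ref{reach} and \ref{first}, $I$ contains a set of length at least $s-0.4z_0$ and reach at most $0.67+3.17+2.83=6.67$.

Apply Lemma \ref{support}(i) with $\delta=12-A\leq\sum\gamma_j^+$. Since $D(12-A)\leq62.1+3.5A$, it gives, together with \eqref{area4},
\[
K\mu(J)\geq(K-3.5)A+4(60-s+0.4z_0)-62.1\geq240-62.1-57.1>K\omega.
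\]
So we may assume that $7.356\leq Y\leq12$.

\subsubsection{Step 2: A sharper bound for the area}

Let $B_*$ be the value of $B$ at the point separating the contacts with $E_2,E_3$ from those with $E_4,E_5$. Put $a=B_*+\gamma_1^++\gamma_2^+\in[0,Y]$. By \eqref{angles}:
\begin{itemize}
\item on the second side of $E_2$, $\theta\geq97.47$;
\item on the first side of $E_3$, $\theta\leq-65.88$, and on its second side, $\theta\geq38.942-a$;
\item on $E_4$, $\theta\leq-(38.942-Y+a)$.
\end{itemize}
Put $m_3=\tan\frac12(38.942-a)$ and $m_4=\tan\frac12(38.942-Y+a)$. Both lie in $[0.23,0.36]$. By Lemma \ref{run}, $E_4$ and $E_5$ have total reach at most $1/(2m_4)+0.19$.

First suppose that $z$ does not decrease anywhere on $E_3$, and let $x_1$ be as in Lemma \ref{first}. If the contact with $E_3$ starts at $x_2$, then the low points of its corner arc satisfy $z\geq0.999\max\{x_2-x_1,\,x-x_2\}$. Hence $F\geq2m_3(x-x_1)$ at all low points on $E_2$ and $E_3$. In this case put $d=0$.

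Otherwise, let $x_3$ be the point at which $z$ stops decreasing on $E_3$. On the rest of $E_3$, the low points satisfy $F\geq2m_3(x-x_3)$. On $[x_1,x_3]$, they satisfy $F\geq1.498(x-x_1)$ on $E_2$ and $F\geq1.295(x_3-x)$ on $E_3$. So this interval has reach at most $1.45$. Let $d$ be the measure of its low points. For $0\leq\nu\leq\lambda\leq6$,
\[
\int_{[x_1,x_3]}(\lambda-F)^+dx\leq0.725(\lambda-\nu)^2+\nu d.
\]

By convexity, first in $a$ and then in $Y$,
\[
\frac1{2m_3}+\frac1{2m_4}+0.19\leq3.372+0.069(Y-7.356)=:W(Y).
\]
In both cases we conclude that
\begin{equation}\label{sharp}
\frac{KA}{0.997}\geq\lambda(s-x_1)-\frac{W(Y)\lambda^2}2-0.725(\lambda-\nu)^2-\nu d.
\end{equation}
With $\nu=0$, the same argument applies to every portion of $J$. Apart from its initial piece $[0,x_1]$, each has reach at most $W(12)+1.45<5.15$.

\subsubsection{Step 3: Paying for the term $\nu d$}

We claim that, if $L\geq29$ and $\eta_*\geq0$, then
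\begin{equation}\label{pay}
\eta_*e+(\sigma_2-\eta\gamma_2^+)\geq d\min\{0.41\eta_*,\ 0.07(0.97-2\eta)\}.
\end{equation}
We may assume that $d>0$. Let $z_*=K\tan\rho_*$ be the value of $z$ where the contact with $E_3$ begins. The slopes in Step 2 give $d\leq8.7$ and $d\leq2.55z_*$.

Suppose that the cap at this point does not touch the second side of $E_2$. Then $\sin2\rho_*\leq3\sin2\rho_0$ by \eqref{corner}, where $z_0=K\tan\rho_0$, since $\cos^2(\tau/2)=1/3$. For $z_0\leq1.2$ this gives $z_*\leq3.02z_0$. So $d\leq7.8z_0$ in any case, and \eqref{pay} follows from $e\geq3.46z_0$.

Now suppose that the cap touches the second side of $E_2$. Let $\zeta$ be the value of $z$ at end $2$. We show that
\begin{equation}\label{dz}
d\leq2.7\zeta.
\end{equation}
We may assume that $\zeta\leq3.3$. If the cap touches the first side of $E_3$, then channel $2$ starts at its center, and $\zeta=z_*$.

Otherwise it touches the corner of $E_3$, with $\theta=-\theta_*<0$. The third branch of $M$ is then a corner arc leading to end $2$. The three outward opening angles at a vertex of $M$ sum to $-180$, so this branch starts with opening angle at least $\theta_*-82.53$. By \eqref{corner}, $z_*\leq1.785\zeta$, and $z_*\leq1.27\zeta$ if $\theta_*\geq29$. Also by \eqref{corner}, $d\leq2.01z_*$, and $d\leq1.5z_*$ if $\theta_*\leq29$. This proves \eqref{dz}.

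Let channel $2$ have length $L_2$. If end $2$ is narrow, then $L_2\geq29$, and \eqref{share} gives $\sigma_2-\eta\gamma_2\geq0.5\zeta$, which suffices.

Suppose that end $2$ is wide, and let $\zeta_0$ be the value of $z$ at the other end. By \eqref{mass}, $A<1.35$. The last assertion of Step 2, with $\lambda=5.5$, shows that both portions at end $2$ have length less than $28.9$. By Lemma \ref{entry}(i), $L_2\geq60-28.9-7.5=23.6$. Hence $\cos L_2\tan(L_2/2)\geq0.191$.

If $\gamma_2\geq0$, then $\zeta_0\geq\zeta\cos L_2$ by \eqref{wide}, and Lemma \ref{shares} gives
\[
\sigma_2-\eta\gamma_2\geq(0.97-2\eta)\zeta_0\tan\tfrac{L_2}2\geq0.191(0.97-2\eta)\zeta.
\]
If $\gamma_2<0$, then \eqref{wide} gives $e\geq|\gamma_2|\geq1.93(\zeta\cos L_2-\zeta_0)/\sin L_2$. Minimizing over $0\leq\zeta_0\leq\zeta\cos L_2$, we get
\[
\eta_*e+\sigma_2\geq\zeta\min\{1.11\eta_*,\ 0.185\}.
\]
Together with \eqref{dz}, these estimates prove \eqref{pay}.

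\subsubsection{Step 4: The range $L\leq23$}

Since $\gamma_1\leq12$, Lemma \ref{length} gives $s-x_1\geq60-1.237L-2.65z_0$. By \eqref{sharp} with $\lambda=6$ and $\nu=0$,
\[
KA\geq266.4-7.4L-15.9z_0.
\]
For $L\leq13$ this exceeds $K\omega$. For $13\leq L\leq23$ we have $K\eta e_1\geq18z_0$, so \eqref{mass} gives
\[
K\mu(J)\geq(1-\eta)(266.4-7.4L)+421.4\eta.
\]
The right side decreases in $L$ and exceeds $121$ at $L=23$. This is a contradiction.

\subsubsection{Step 5: The range $23\leq L\leq44.5$}

By \eqref{share},
\[
z_1+\frac{z_0}2\leq\frac{\sigma_1\sin L}{2\eta}\leq\frac{\sin L}2(7.356-A+e).
\]
Moreover, $C(Y)\leq2.022+0.0484(Y-7.356)\leq2.247$. So Lemma \ref{length}, with $\delta=Y$, gives
\[
s-x_1\geq60-L-(7.437-1.011A+1.302e)\sin L.
\]
Substitute this in \eqref{sharp}. If $\lambda\sin L\geq2.344$, we obtain
\[
55.1A\geq H(L)-b(L)e-\nu d,
\]
where
\begin{align*}
H(L)&=\lambda(60-L-7.437\sin L)-1.686\lambda^2-0.725(\lambda-\nu)^2,\\
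b(L)&=1.302\lambda\sin L+0.0345\lambda^2.
\end{align*}
Put $\eta_*=\eta-(1-\eta)b(L)/55.1$. By \eqref{mass} and \eqref{pay},
\begin{equation}\label{final}
\mu(J)\geq\Psi(L):=7.356\eta+\frac{(1-\eta)H(L)}{55.1},
\end{equation}
provided that $\eta_*\geq0$, that $\nu=0$ when $L<29$, and that
\begin{equation}\label{condition}
\frac{(1-\eta)\nu}{55.1}\leq\min\{0.41\eta_*,\ 0.07(0.97-2\eta)\}.
\end{equation}

We choose $\lambda$ and $\nu$ as in Table \ref{tab:lines}. On each interval, $\eta$ and $\eta_*$ increase with $L$. So \eqref{condition} is checked by evaluating $1-\eta$ and $\eta_*$ at the left endpoint, and $0.97-2\eta$ at the right endpoint.

\begin{table}[ht]
\centering
\begin{tabular}{c|cc|ccc}
$[L_-,L_+]$&$\lambda$&$\nu$&$\eta_*(L_-)\geq$&$\Psi(L_-)\geq$&$\Psi(L_+)\geq$\\ \hline
$[23,29]$&6&0&0.007&2.549&2.148\\
$[29,33]$&5.5&1.3&0.052&2.296&2.129\\
$[33,38]$&4.8&2.5&0.096&2.206&2.134\\
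$[38,41]$&4&2.3&0.156&2.130&2.167\\
$[41,44.5]$&4&2&0.188&2.156&2.240
\end{tabular}
\caption{Supporting line data for a junction with five corners.}
\label{tab:lines}
\end{table}

On these intervals, $0\leq H/55.1\leq2.2$, $|H'|/55.1\leq0.123$ and $H''/55.1\leq0.0002$. Also $\eta'\leq0.0122$ and $\eta''\leq0.00028$. Hence $\Psi''<0.006$. Each interval has length at most $6$, so \eqref{final} gives
\[
\mu(J)\geq2.129-0.006\cdot\frac{6^2}8=2.102>\omega.
\]
This contradiction completes the proofs of Theorems \ref{local} and \ref{main}. \qed

\appendix
\section{Proof of Lemma \ref{entry}}\label{appendix}

Let the cap at the end have center $o$ and touch the two sides at $p$ and $p'$. Put $(C,C')=(2.5,2.5)$ in (i), and $(C,C')=(C(\delta),6)$ in (ii). Suppose that $r>Cz$. Since the channel ends before reaching a corner, a third triangle $T$ touches the cap at a point $w$ of the outward arc from $p$ to $p'$.

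Project centrally onto the tangent plane at $o$, and rescale so that the cap becomes the unit disc. The images of the two sides contain outward tangent segments $pP$ and $p'P'$ of lengths $C$ and $C'$. Let $\Pi$ be the polygon $opPP'p'$. On the sphere, $\Pi$ lies within distance $36$ of $o$.

We claim that $\angle PwP'>70$ in the plane. If $w$ is not a corner of $T$, then a side of $T$ is tangent to the disc at $w$. This tangent meets $pP$ or $p'P'$ within distance $\tan(203/4)<1.23$ of $w$, so the side ends before that. Thus in either case $T$ has a corner within spherical distance $15$ of $o$. Its other two corners lie outside $\Pi$. By the exterior angle theorem, they subtend a spherical angle of at least $\alpha$ at $w$.

The segments from $w$ to these two corners lie in $T$, so they leave $\Pi$ through $PP'$. The principal stretches of the projection at $w$ have ratio $1/\cos\rho<1.007$, so angles at $w$ change by at most $0.4$. This proves the claim.

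Let $\phi=\angle pow$ and $\phi'=\angle wop'$, measured along the outward arc, so that $\phi+\phi'=180+\theta$. Let $\varepsilon=\angle wPp$ and $\varepsilon'=\angle wP'p'$. Then
\[
\angle PwP'=\varepsilon+\varepsilon'+\theta,\qquad \tan\varepsilon=\frac{1-\cos\phi}{C-\sin\phi},\qquad \tan\varepsilon'=\frac{1-\cos\phi'}{C'-\sin\phi'}.
\]

In (i), $\phi+\phi'\leq180$, so $\tan\varepsilon+\tan\varepsilon'\leq4/3$. By concavity, $\varepsilon+\varepsilon'\leq2\arctan\frac23<68$, contrary to the claim.

In (ii), the disc subtends the angle $60-\delta$ at $P$. Put $\bar\varepsilon=60-\delta-\varepsilon\geq0$. The claim gives $\varepsilon'-\bar\varepsilon>10$. We have $\varepsilon'\leq11.46(1-\cos\phi')$, so $\phi'=60+y$ with $y>0$.

The second tangent from $P$ touches the disc at central angle $120+\delta$ from $p$. The central angle from $w$ to this point lies between $y$ and $143$. Since $C<3$, it follows that $\tan\bar\varepsilon\geq(1-\cos y)/3$. If this bound is at least $0.3$, then $\bar\varepsilon>16$, whereas $\varepsilon'<23$. Otherwise $\bar\varepsilon\geq18(1-\cos y)$, and
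\begin{align*}
\varepsilon'-\bar\varepsilon&\leq11.46\big(1-\cos(60+y)\big)-18(1-\cos y)\\
&\leq-6.54+\sqrt{18^2-18\cdot11.46+11.46^2}<10.
\end{align*}
Both cases contradict the claim. \qed

\end{document}
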